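\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\td}{\tilde{\partial}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Weakly distance-regular digraphs over Hamming graphs:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Zeng and Wang gave a classification of the commutative weakly
distance-regular digraphs whose underlying graphs are Hamming graphs. We give a
short, self-contained proof, based on the fact that the adjacency matrix of such
a digraph commutes with that of its underlying graph. The proof shows that one
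infinite family has to be added to their list. The same method applies to folded
cubes and Doob graphs.
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite, with no loops or multiple arcs. We write
$x\to y$ if $(x,y)$ is an arc, and call $\{x,y\}$ a \emph{digon} if
$x\to y\to x$. A digraph is \emph{undirected}, or a \emph{graph}, if every arc
lies in a digon. It is \emph{regular of valency $k$} if all in-degrees and
out-degrees equal $k$. Paths and circuits follow the arcs, and the \emph{girth}
is the least length of a circuit, a digon having length $2$.

In a strongly connected digraph $\Gamma$, let $\partial(x,y)$ be the least length
of a path from $x$ to $y$, and let $\td(x,y)=(\partial(x,y),\partial(y,x))$ be
the \emph{two-way distance}. Following Wang and Suzuki \cite{WS}, we call
$\Gamma$ \emph{weakly distance-regular} if each number
\[
 p^{h}_{i,j}=|\{z\mid \td(x,z)=i,\ \td(z,y)=j\}|
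\]
depends on $(x,y)$ only through $h=\td(x,y)$. As in \cite{YZW,ZYW}, the resulting
association scheme is required to be non-symmetric; that is, $\Gamma$ is not
undirected. The $p^h_{i,j}$ are the \emph{intersection numbers}, and $\Gamma$ is
\emph{commutative} if $p^h_{i,j}=p^h_{j,i}$ for all $h,i,j$.

The \emph{underlying graph} of $\Gamma$ joins $x$ and $y$, written $x\sim y$,
when $x\to y$ or $y\to x$. If it is complete, then $\Gamma$ is
\emph{semicomplete}. The \emph{Cartesian product} $\Lambda\sq\Lambda'$ has an arc
$(a,u)\to(b,v)$ when $a\to b$ and $u=v$, or $a=b$ and $u\to v$. The Cayley
digraph $\Cay(G,S)$ has the arcs $g\to g+s$ with $g\in G$ and $s\in S$.

Wang and Suzuki \cite{WS} asked which orientations of distance-regular graphs are
weakly distance-regular. In the commutative case, Yang, Zeng and Wang treated
Hamming graphs, folded cubes and Doob graphs in \cite{YZW}, and Johnson graphs
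and folded Johnson graphs in \cite{ZYW}. Their proof for Hamming graphs uses more
than a dozen lemmas together with classification results of Suzuki \cite{S}. We
give a short proof of the following corrected form of \cite[Theorem~1.1]{YZW}.

\begin{thm}\label{main}
Up to isomorphism, the commutative weakly distance-regular digraphs whose
underlying graphs are Hamming graphs are exactly the following:
\begin{itemize}
\item[{\rm(i)}] $\Cay(\Z_4,\{1\})$;
\item[{\rm(ii)}] $\Cay(\Z_4\times\Z_2,\{(1,0),(0,1)\})$;
\item[{\rm(iii)}] $\Delta^1$ and $\Delta^1\sq\Delta^2$;
\item[{\rm(iv)}] $\Gamma^1\sq\cdots\sq\Gamma^m$ with $m\ge1$;
\item[{\rm(v)}] $\Gamma^1\sq\cdots\sq\Gamma^m\sq H(n,q)$ with $m,n\ge1$ and
$q=|V(\Gamma^1)|$, where $m=1$ or $n\le2$.
\end{itemize}
All $\Delta^l$ and $\Gamma^l$ are semicomplete weakly distance-regular digraphs
of diameter $2$. The $\Delta^l$ have girth $2$ and share their intersection
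numbers; the $\Gamma^l$ have girth $3$ and share their intersection numbers.
\end{thm}

\begin{remark}
The list in \cite[Theorem~1.1]{YZW} consists of (i)--(iv), so that statement is
false as it stands. The smallest missing digraph is
\[
 \Cay(\Z_3\times\Z_3,\{(1,0),(0,1),(0,2)\}),
\]
with underlying graph $H(2,3)$. The six orbits of $(a,b)\mapsto(a,-b)$ lie at the
distinct two-way distances $(0,0)$, $(1,2)$, $(2,1)$, $(1,1)$, $(2,3)$, $(3,2)$
from the identity, so this digraph is commutative and weakly distance-regular.
The omission arises because \cite[Lemma~3.4]{YZW}, which assumes that a factor is
not a complete graph, is later applied to every factor. The digraphs in (v) are
precisely those in the theorem for which $q\ge3$ and some maximal clique of the
underlying graph consists of digons. For all other digraphs,
Theorem~\ref{main} is the statement of \cite{YZW}.
\end{remark}

The method also gives the other two classifications in \cite{YZW}.

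\begin{thm}\label{folded}
For $n\ge5$, the folded $n$-cube is not the underlying graph of any commutative
weakly distance-regular digraph.
\end{thm}

This is stated for $n\ge3$ in \cite[Theorem~1.3]{YZW}, but the bound $5$ is
sharp. The folded $3$-cube $K_4$ and the folded $4$-cube $K_{4,4}$ underlie the
commutative weakly distance-regular digraphs $\Cay(\Z_4,\{1,2\})$ and
$\Cay(\Z_8,\{1,5\})$.

\begin{thm}[{\cite[Theorem~1.4]{YZW}}]\label{doob}
Up to isomorphism, the only commutative weakly distance-regular digraph whose
underlying graph is a Doob graph is
$\Cay(\Z_4\times\Z_4,\{(1,0),(0,1),(-1,-1)\})$.
\end{thm}

Several ideas come from \cite{YZW}: comparing the two common neighbours of a pair
of vertices, aiming at a Cartesian factorization, reading off the parameters of a
factor from common neighbours, and excluding products by a coincidence of two-way
distances such as $(3,3)$ or $(4,4)$. The simplification is that we factorize
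before looking at any intersection number. One matrix identity shows that a
strongly connected layer always splits off as a factor (Lemma~\ref{split}), and
this replaces the case analysis on types of arcs. For hypercubes, matrices
subject to the same identity were studied by Miklavi\v{c} and Terwilliger
\cite{MT}. Factorizing a digraph by way of its underlying graph goes back to
Feigenbaum \cite{F}. Product constructions of weakly distance-regular digraphs
appear in \cite{WS}, and our proof of sufficiency is a form of Delsarte's
extension of a scheme \cite{D}. No result of these papers is assumed.

Section~2 collects notation and standard facts, and Section~3 contains the
factorization results. Theorem~\ref{main} is proved in Section~4.
Sections~5 and~6, which are not needed for Theorem~\ref{main}, prove
Theorems~\ref{folded} and~\ref{doob}.

\section{Preliminaries}

From now on $\Gamma$ is a digraph with connected underlying graph $\Sigma$, and
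$A$ and $B$ are the adjacency matrices of $\Gamma$ and $\Sigma$, respectively.

\subsection{Association schemes}

If $\Gamma$ is weakly distance-regular, then the complex matrices whose
$(x,y)$-entry depends only on $\td(x,y)$ form an algebra, the \emph{Bose--Mesner
algebra}, with structure constants $p^h_{i,j}$ (see \cite{BI}). It is closed
under conjugate transposition, and hence semisimple.

\begin{lemma}\label{BM}
Let $\Gamma$ be weakly distance-regular.
\begin{itemize}
\item[{\rm(i)}] If $\Gamma$ is commutative, then $AB=BA$.
\item[{\rm(ii)}] Pairs with equal two-way distances in $\Gamma$ have equal
distances in $\Sigma$.
\item[{\rm(iii)}] If $\Gamma$ has at most four two-way distances, then it is
commutative.
\end{itemize}
\end{lemma}

\begin{proof}
The algebra contains $A$ and $B$, which gives (i). It contains all powers of $B$,
and the distance from $x$ to $y$ in $\Sigma$ is the least $r$ with
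$(B^r)_{xy}\ne0$; this gives (ii). The all-ones matrix spans a one-dimensional
ideal. If the algebra has dimension at most $4$, then no simple summand can have
dimension $4$ or more, and the well-known fact (iii) follows.
\end{proof}

\subsection{Distance-regular graphs}

The \emph{Hamming graph} $H(d,q)$, with $q\ge2$, is the Cartesian product of $d$
copies of $K_q$. The \emph{folded $n$-cube} is obtained from $H(n,2)$ by
identifying each vertex with its antipode, the vertex at distance $n$. The
\emph{Shrikhande graph} is $\Cay(\Z_4^2,\{\pm e_1,\pm e_2,\pm e_3\})$, where
$e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$. Any two of its vertices have exactly
two common neighbours, and its eigenvalues are $6,2,-2$. A \emph{Doob graph} is a
Cartesian product of one or more Shrikhande graphs and any number of copies of
$K_4$. See \cite[Section~9.2]{BCN}.

A \emph{layer} of a Cartesian product is a set of vertices obtained by fixing all
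coordinates but one. The common neighbours of two distinct vertices of a layer
lie in that layer. A \emph{square} of a graph is a $4$-cycle in which opposite
vertices have no common neighbour outside the cycle. In a product of two graphs,
$((a,u),(b,u),(b,v),(a,v))$ is a square whenever $a\sim b$ and $u\sim v$.

A product $\Lambda_1\sq\cdots\sq\Lambda_d$ of digraphs is strongly connected if
and only if all its factors are, and then
\begin{equation}\label{add}
 \td(x,y)=\td_{\Lambda_1}(x_1,y_1)+\cdots+\td_{\Lambda_d}(x_d,y_d).
\end{equation}
We write $C=\Cay(\Z_4,\{1\})$ for the directed $4$-cycle. Its two-way distances
are $(0,0)$, $(1,3)$, $(2,2)$ and $(3,1)$.

\section{General results}

Weak distance-regularity is not assumed in this section.

\begin{lemma}\label{square}
If $AB=BA$, then every square $(x,y,w,z)$ of $\Sigma$ satisfies
\begin{equation}\label{rule}
 x\to y\ \text{ and }\ x\to z
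 \quad\Longleftrightarrow\quad
 y\to w\ \text{ and }\ z\to w. \tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
We have $A_{xy}+A_{xz}=(AB)_{xw}=(BA)_{xw}=A_{yw}+A_{zw}$.
\end{proof}

We say that $\Gamma$ \emph{satisfies} \eqref{rule} if all squares of $\Sigma$ do.
This property is preserved by reversing all arcs, and by passing to a Cartesian
factor.

\begin{lemma}\label{split}
Let $\Gamma$ satisfy \eqref{rule}, and let $\Sigma=\Sigma_1\sq\Sigma_2$. If some
layer $V(\Sigma_1)\times\{u\}$ induces a strongly connected digraph $\Lambda$,
then $\Gamma=\Lambda\sq\Lambda'$ for a digraph $\Lambda'$ with underlying graph
$\Sigma_2$.
\end{lemma}

\begin{proof}
Write $a_u$ for $(a,u)$, and let $v\sim u$ in $\Sigma_2$. Suppose that
$a_u\to a_v$ for some $a$. For each arc $a_u\to b_u$, rule \eqref{rule} gives
$b_u\to b_v$ and $a_v\to b_v$. Since $\Lambda$ is strongly connected, it follows
that $a_u\to a_v$ for all $a$, and that $a_u\to b_u$ always implies $a_v\to b_v$.
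Conversely, $a_v\to b_v$ and $b_u\to b_v$ imply $a_u\to b_u$ by \eqref{rule}. So
the layer over $v$ is a copy of $\Lambda$ under $a_u\mapsto a_v$.

By reversing all arcs, we see that if $a_v\to a_u$ for some $a$, then this holds
for all $a$, and the layer over $v$ is again a copy of $\Lambda$. At least one of
the two cases occurs. Thus the two layers carry the same digraph, and the arcs
between $a_u$ and $a_v$ do not depend on $a$. As $\Sigma_2$ is connected,
repeating the argument gives the same conclusion for every edge of $\Sigma_2$.
\end{proof}

\begin{lemma}\label{line}
Let $AB=BA$ and $\Sigma=K_q\sq\Sigma_2$ with $q\ge3$. Then every $K_q$-layer $L$
induces a regular semicomplete digraph of diameter at most $2$.
\end{lemma}

\begin{proof}
Let $d^+$ and $d^-$ denote out-degree and in-degree within $L$. For distinct
$x,y\in L$,
\[
 d^+(x)-A_{xy}=(AB)_{xy}=(BA)_{xy}=d^-(y)-A_{xy}.
\]
So $d^+(x)=d^-(y)$ whenever $x\ne y$. Since $q\ge3$, all these degrees have one
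value $k$, and $2k\ge q-1$ because $L$ is a clique of $\Sigma$. If $x\not\to y$,
then the $k$ out-neighbours of $x$ and the $k$ in-neighbours of $y$ in $L$ lie
among $q-2$ vertices. Hence $x\to z\to y$ for some $z\in L$.
\end{proof}

\begin{prop}\label{cube}
Let $\Gamma$ be strongly connected and satisfy \eqref{rule}, and let
$\Sigma=H(d,2)$. Then $\Gamma$ is a Cartesian product of copies of $C$ and $K_2$.
\end{prop}

\begin{proof}
A digon, or a square inducing $C$, splits off as a factor by Lemma~\ref{split},
and induction on $d$ applies to the other factor. Suppose that $d\ge1$ and that
neither exists. Then every square has a vertex $x$ from which both its sides
point away, so by \eqref{rule} its opposite sides point the same way. Hence all
arcs that change the first coordinate change it in the same direction. This
contradicts strong connectivity.
\end{proof}

\section{Proof of Theorem \ref{main}}

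We begin with sufficiency.

\begin{prop}\label{sufficient}
The digraphs listed in Theorem~\ref{main} are commutative and weakly
distance-regular, and their underlying graphs are Hamming graphs.
\end{prop}

\begin{proof}
The last assertion is clear, and none of the digraphs is undirected. For a
strongly connected digraph $\Lambda$, put
\[
 F_\Lambda(x,y)=\sum_z s^{\td(x,z)}\,t^{\td(z,y)},
 \qquad\text{where } s^{(a,b)}=s_1^as_2^b \text{ and } t^{(a,b)}=t_1^at_2^b.
\]
We must show that $F_\Gamma(x,y)$ is symmetric in $s,t$ and depends only on
$\td(x,y)$. This holds for $K_q$, and by Lemma~\ref{BM}(iii) for $C$, $\Delta^l$
and $\Gamma^l$. For a product, \eqref{add} gives
$F_\Gamma(x,y)=\prod_l F_{\Lambda_l}(x_l,y_l)$, which is symmetric. It therefore
suffices to show that $\td(x,y)$ determines the terms of \eqref{add}, up to
permuting factors that have the same intersection numbers.

Case (i) is trivial. In (ii), we have $\Gamma=C\sq K_2$, and the eight sums
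$(0,0)$, $(1,3)$, $(2,2)$, $(3,1)$, $(1,1)$, $(2,4)$, $(3,3)$, $(4,2)$ are
distinct. In (iii)--(v), let $a,b,c$ count the terms equal to
$(1,2),(2,1),(1,1)$, respectively. In (v), the $c$ terms $(1,1)$ come from the
complete factors and the other nonzero terms from the $\Gamma^l$. So in all three
cases it is enough to recover $(a,b,c)$ from
\[
 \td(x,y)=(a+2b+c,\ 2a+b+c).
\]
Two distinct triples with the same value differ by an integer multiple of
$(1,1,-3)$. Then one has $c\ge3$ and the other has $a,b\ge1$. This cannot happen
in (iii), (iv) or (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove necessity. Let $\Gamma$ be commutative and weakly
distance-regular, with $\Sigma=H(d,q)$. By Lemmas~\ref{BM}(i) and~\ref{square},
$AB=BA$ and $\Gamma$ satisfies \eqref{rule}.

\medskip
\textbf{Case 1.} $q=2$.

By Proposition~\ref{cube}, $\Gamma$ is a product of $m$ copies of $C$ and $n$
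copies of $K_2$, and $m\ge1$ because $\Gamma$ is not undirected. If $m\ge2$, then
\[
 (4,4)=(1,3)+(3,1)=(2,2)+(2,2)
\]
occurs at distances $2$ and $4$ in $\Sigma$, contrary to Lemma~\ref{BM}(ii). If
$n\ge2$, then $p^{(2,2)}_{(1,1),(1,1)}>0$, whereas opposite vertices of a
$C$-layer have two-way distance $(2,2)$ and are not joined by two consecutive
digons. Hence $m=1$ and $n\le1$, which gives (i) or (ii).

\medskip
\textbf{Case 2.} $q\ge3$.

By Lemma~\ref{line} and repeated use of Lemma~\ref{split}, we have
$\Gamma=\Lambda_1\sq\cdots\sq\Lambda_d$, where each $\Lambda_l$ is regular and
semicomplete, with two-way distances in
\[
 D=\{(0,0),(1,1),(1,2),(2,1)\}.
\]
Since $\Lambda_l$ is regular, the number $k_i(\Lambda_l)$ of its vertices at
two-way distance $i$ from a given vertex does not depend on that vertex. (For
valency $k$, we have $k_{(1,2)}=k_{(2,1)}=q-1-k$.)

Let $x\ne y$ lie in a $\Lambda_l$-layer $L$, and let $h=\td(x,y)$. A vertex $z$
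has $\td(x,z),\td(z,y)\in D$ if and only if $z\in L$, and distances in $L$ agree
with those in $\Gamma$. Hence $\Lambda_l$ is a complete graph or is weakly
distance-regular, and
\[
 p^h_{i,j}(\Lambda_l)=p^h_{i,j}(\Gamma),\qquad
 k_i(\Lambda_l)=\sum_{j\in D}p^h_{i,j}(\Gamma)\qquad(i,j\in D).
\]
If two factors share a nonzero two-way distance, the second formula shows that
they have the same numbers $k_i$, and so the same set of two-way distances. By
the first formula, they then have the same intersection numbers.

The set of nonzero two-way distances of a factor is one of
\[
 \{(1,1)\},\qquad \{(1,2),(2,1)\},\qquad \{(1,1),(1,2),(2,1)\}.
\]
The third set meets all three. So there are two possibilities. Either all factors
have diameter $2$, girth $2$ and the same intersection numbers; or $m$ factors
have diameter $2$, girth $3$ and the same intersection numbers, and the other
$n=d-m$ are complete graphs. In the latter case $m\ge1$, as $\Gamma$ is not
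undirected. Finally, by Lemma~\ref{BM}(ii), the two decompositions
\[
 (3,3)=(1,2)+(2,1)=(1,1)+(1,1)+(1,1)
\]
cannot both occur in \eqref{add}. For the first possibility this forces $d\le2$,
which is (iii). For the second it forces $m=1$ or $n\le2$, which is (iv) or (v).
\end{proof}

\section{Proof of Theorem \ref{folded}}

In this section and the next we use the following standard fact. If the
underlying graph of a digraph is connected, and in-degree equals out-degree at
each vertex, then the digraph is strongly connected.

\begin{proof}[Proof of Theorem~\ref{folded}]
Suppose that $\Gamma$ is commutative and weakly distance-regular, and that
$\Sigma$ is the folded $n$-cube with $n\ge5$. Let $\pi\colon H(n,2)\to\Sigma$ be
the quotient map. Define $\widehat\Gamma$ on $H(n,2)$ by putting $x\to y$ when
$x\sim y$ and $\pi(x)\to\pi(y)$. If $x,y$ are at distance $2$ in $H(n,2)$, then
the antipode of $y$ is at distance $n-2\ge3$ from $x$. So $\pi$ maps squares to
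squares, and $\widehat\Gamma$ satisfies \eqref{rule}. Like $\Gamma$, the digraph
$\widehat\Gamma$ is regular, so it is strongly connected.

By Proposition~\ref{cube}, $\widehat\Gamma$ is the Cayley digraph of
$G=\Z_4^m\times\Z_2^l$ on the standard generators
$u_1,\dots,u_m,v_1,\dots,v_l$, where $2m+l=n$ and $m\ge1$. The antipode of $g$ is
$g+\omega$, where $\omega=(2,\dots,2;1,\dots,1)$. Thus $\Gamma$ is the
corresponding Cayley digraph of $G/\langle\omega\rangle$, and
\[
 \partial(0,g)=\min\{|g|,|g+\omega|\},
\]
where $|g|$ is the sum of the least nonnegative residues of the coordinates of
$g$. In each case below, this formula gives $\td(0,g)=\td(0,g')$, but weak
distance-regularity fails for these two pairs. Note that $l\le1$ implies $m\ge2$.

\textbf{Case 1.} $l\ge2$. Both $g=v_1+v_2$ and $g'=2u_1$ have two-way distance
$(2,2)$ from $0$. Only $g$ is joined to $0$ by two consecutive digons.

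\textbf{Case 2.} $l\le1$ and $n=5$. Both $g=u_1+v_1$ and $g'=u_1+u_2$ have
two-way distance $(2,3)$ from $0$. Only $g$ is reached from $0$ by a path of
length $2$ that uses a digon.

\textbf{Case 3.} $l\le1$ and $n\in\{6,7\}$, so $m=3$. Both $g=2u_1+u_2$ and
$g'=u_1+u_2+u_3$ have two-way distance $(3,n-3)$ from $0$. The vertices at
two-way distance $(2,2)$ from $0$ are the $2u_i$. One of them has an arc to $g$.
None has an arc to $g'$, because all three $\Z_4$-coordinates of $g'$ and of
$g'+\omega$ are odd.

\textbf{Case 4.} $l\le1$ and $n\ge8$. Both $g=u_1-u_2$ and $g'=2u_1+2u_2$ have
two-way distance $(4,4)$ from $0$. Their distances from $0$ in $\Sigma$ are $2$
and $4$, contrary to Lemma~\ref{BM}(ii).
\end{proof}

\section{Proof of Theorem \ref{doob}}

Let $\Theta=\Cay(\Z_4^2,\{e_1,e_2,e_3\})$. In the next two lemmas, $\Gamma$ is
commutative and weakly distance-regular, and $\Sigma$ is a Doob graph. Every edge
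of $\Sigma$ lies in exactly two triangles.

\begin{lemma}\label{doobsplit}
The factorization of $\Sigma$ into Shrikhande graphs and copies of $K_4$
underlies a Cartesian factorization of $\Gamma$. Every factor on four vertices
contains a digon.
\end{lemma}

\begin{proof}
By Lemma~\ref{line}, each $K_4$-layer is strongly connected and regular. Its
valency is at least $2$, so it contains a digon. Let $M$ and $N$ be the
restrictions of $A$ and $B$ to a Shrikhande layer, let $d^+=M\mathbf1$ and
$d^-=M^{\mathsf T}\mathbf1$, and put $\delta=d^+-d^-$. Common neighbours stay in
the layer, so $AB=BA$ shows that $MN-NM$ is diagonal. Its diagonal is $\delta$.
Taking row sums and column sums gives
\[
 6d^+-Nd^+=\delta=Nd^--6d^-.
\]
Adding these, we get $N\delta=4\delta$. Since $4$ is not an eigenvalue of $N$, we
have $\delta=0$, and the layer is strongly connected. Now apply
Lemma~\ref{split} repeatedly.
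\end{proof}

\begin{lemma}\label{shrikhande}
Every factor of $\Gamma$ over a Shrikhande graph is isomorphic to $\Theta$.
\end{lemma}

\begin{proof}
Say that an edge $\{x,y\}$ has \emph{type} $r$ if $\td(x,y)\in\{(1,r),(r,1)\}$.
Let $(x,y,w,z)$ be a square. If $\td(x,y)\ne\td(y,w)$, then commutativity gives
$\td(z,w)=\td(x,y)$ and $\td(x,z)=\td(y,w)$. We call a square \emph{parallel} if
these two equations hold. In a square that is not parallel, any two consecutive
steps therefore have the same two-way distance; we call a square with this
property \emph{cyclic}. In both cases opposite sides have the same type.

In a Shrikhande layer every $4$-cycle is a square. The rhombi
$(x,x+e_i,x+e_i+e_j,x+e_j)$, $j\ne i$, show that all edges in direction $e_i$
have one type $r_i$. Either one of these rhombi is cyclic, or all are parallel.
In the latter case $\td(x,x+e_i)$ is constant, and $(0,e_i,2e_i,3e_i)$ is cyclic.
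Either way we have a cyclic square with sides of type $r_i$ and with two
nonadjacent opposite vertices, whose two-way distance is $(2,2)$. So the
intersection numbers $p^{(2,2)}_{\cdot,\cdot}$ determine $r_i$. Hence all edges
of all Shrikhande layers have one type $r$.

If $r=1$, then $p^{(1,1)}_{(1,1),(1,1)}=2$. The factors on four vertices, which
contain digons, are then complete, and $\Gamma$ is undirected. Hence $r>1$. Put
$h=(1,r)$ and $h^*=(r,1)$. As in \cite[Lemma~3.3]{YZW}, a transitive triangle in
a Shrikhande layer would make $p^h_{h,h}$, $p^h_{h,h^*}$ and $p^h_{h^*,h}$ all
positive, and so put an edge in three triangles. Thus every triangle of the layer
is a circuit, and the direction of one edge determines all the others. The layer
is $\Theta$ or its reverse, and these are isomorphic under $x\mapsto-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{doob}]
The permutations of $e_1,e_2,e_3$ extend to automorphisms of $\Z_4^2$. Their
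orbits are $\{0\}$, $\{e_i\}$, $\{-e_i\}$, $\{2e_i\}$ and
$\{e_i-e_j\mid i\ne j\}$, which lie at two-way distances $(0,0)$, $(1,2)$,
$(2,1)$, $(2,2)$ and $(3,3)$ from $0$ in $\Theta$. These are distinct and
$\Z_4^2$ is abelian, so $\Theta$ is weakly distance-regular and commutative.

Conversely, let $\Gamma$ be as in the lemmas. It has a factor $\Theta$, in which
$(3,3)$ occurs at distance $2$ in $\Sigma$. A factor on four vertices would give
$(3,3)=(2,2)+(1,1)$ at distance $3$, contrary to Lemma~\ref{BM}(ii). So all
factors are $\Theta$. The vertices $0$, $e_2$, $2e_1+e_2$ of one layer show that
$p^{(3,3)}_{(1,2),(2,2)}>0$.

Suppose that there are at least two factors. Let $x=0$ and
$y=(e_1,-e_1,0,\dots,0)$, so that $\td(x,y)=(3,3)$. Choose $z$ with
$\td(x,z)=(1,2)$ and $\td(z,y)=(2,2)$. By \eqref{add}, $z$ differs from $x$ in
just one coordinate, and $y$ differs from $z$ in just one coordinate, by some
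$2e_i$. These coordinates are distinct, since $x$ and $y$ differ in two. Then a
coordinate of $y$ equals $2e_i$, which is false. Hence $\Gamma\cong\Theta$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BI} E.~Bannai and T.~Ito, \emph{Algebraic Combinatorics I: Association
Schemes}, Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BCN} A.E.~Brouwer, A.M.~Cohen and A.~Neumaier, \emph{Distance-Regular
Graphs}, Springer, Berlin, 1989.

\bibitem{D} P.~Delsarte, An algebraic approach to the association schemes of
coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{F} J.~Feigenbaum, Directed Cartesian-product graphs have unique
factorizations that can be computed in polynomial time, \emph{Discrete Appl.
Math.} 15 (1986), 105--110.

\bibitem{MT} \v{S}.~Miklavi\v{c} and P.~Terwilliger, The $A$-like matrices for a
hypercube, arXiv:1010.2606.

\bibitem{S} H.~Suzuki, Thin weakly distance-regular digraphs, \emph{J. Combin.
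Theory Ser. B} 92 (2004), 69--83.

\bibitem{WS} K.~Wang and H.~Suzuki, Weakly distance-regular digraphs,
\emph{Discrete Math.} 264 (2003), 225--236.

\bibitem{YZW} Y.~Yang, Q.~Zeng and K.~Wang, Weakly distance-regular digraphs
whose underlying graphs are distance-regular, I, arXiv:2305.00276. (Statements
and numbering refer to the arXiv version.)

\bibitem{ZYW} Q.~Zeng, Y.~Yang and K.~Wang, Weakly distance-regular digraphs
whose underlying graphs are distance-regular, II, arXiv:2408.02931.

\end{thebibliography}

\end{document}
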